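\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\bk}{\mathbf k}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ind}{\mathrm{index}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\proof}{\noindent{\it Proof.}\quad}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\title{Orbifold Dirac operators and integral equivariant $K$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a countable group $G$ acts properly and cocompactly on an $n$-manifold $M$, and that $D$ is an invariant Dirac operator. U.~Bunke computed the contributions of the finite cyclic subgroups of $G$ to the class of $D$ in $K^G_0(M)\otimes\C$. We treat the integral class $[D]$. Section 2 proves a localization formula for $[D]$ over every subring of $\Q$, in real and in complex $K$-homology. Section 3 computes the components of $[D]$ in L\"uck's decomposition, torsion included, with only the orders of the stabilizers inverted. In Section 4 nothing is inverted. Let $d$ and $e$ be the least common multiples of the orders and of the exponents of the stabilizers, let $k=\lfloor n/2\rfloor$, and put $m=d\,e^k\prod_{p\mid e}p^{v_p(k!)}$. We show that $m[D]$ is a sum of integral contributions of finite cyclic subgroups, and that $m$ is the best multiplier for all $d$, $e$ and $n$. We also find the best multiplier for groups with a torsion-free subgroup of given index.
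\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, a countable group $G$ acts smoothly, properly and cocompactly on a manifold $M$ of dimension $n$, and $D$ is the Dirac operator of an equivariant Dirac bundle $F$. It has a class $[D]\in K^G_*(M)$. We put
$$d:=\mathrm{lcm}\{|G_x|: x\in M\},\qquad e:=\mathrm{lcm}\{\exp(G_x):x\in M\},\qquad k:=\lfloor n/2\rfloor .$$

Let $C\subset G$ be a finite cyclic subgroup, with centralizer $Z_C$, normalizer $N_C$ and Weyl group $W_C=N_C/Z_C$. Let $J(C)\subset R(C)$ be the ideal of virtual characters which vanish outside the set $\gen(C)$ of generators. L\"uck \cite{Lu} constructed maps
$$\Phi_C:K_*(EZ_C\times_{Z_C}M^C)\otimes J(C)\to K^G_*(M)$$
and showed that they decompose $K_*^G(M)$ once the orders of the finite subgroups are inverted. In this way $[D]$ acquires components $[D](C)$. For even $n$, Bunke \cite[Theorem 4.3]{Bu} proved that their images in homology with complex coefficients are represented by the local index forms on the fixed point manifolds $M^C$. His proof compares index pairings over $\C$, and it says nothing about torsion or denominators. The later fixed point formulas of \cite{WW} and \cite{CWW} have complex coefficients as well. The present paper is about the integral class.

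Our first result, Theorem \ref{loc}, holds over every subring $\Lambda\subset\Q$, for real and for complex operators. It reads
$$[D]=\sum_{(C),\ |C|\in\Lambda^\times} i_*\Big(\frac{\epsilon_C}{\lambda_{-1}(\nu)}\cap[D^C]\Big)\quad\mbox{in } K^G_*(M)\otimes\Lambda .$$
Here $D^C$ is the Dirac operator of $F|_{M^C}$, $\nu$ is the normal bundle, and $\epsilon_C$ is a canonical idempotent. Taken together, the cases $\Lambda=\Z_{(p)}$ lose no information about $[D]$. If $d$ is invertible, then the terms can be written in non-equivariant $K$-homology. This gives Theorem \ref{comp}, an explicit formula for $[D](C)$ in the $K$-homology of $Z_C\backslash M^C$. It refines Bunke's theorem by all torsion of order prime to $d$.

One would like to have a decomposition $[D]=\sum\Phi_C(z_C)$ over $\Z$. This is false in general, and our main result determines by how much. Theorem \ref{main} provides integral classes $z_C$ such that
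\begin{equation}\label{mdef}
m[D]=\sum_{(C)}\Phi_C(z_C)\quad\mbox{in }K^G_*(M),\qquad m:=d\,e^k\prod_{p\mid e}p^{v_p(k!)} .
\end{equation}
The equation holds exactly, including the torsion at the primes dividing $d$, and $z_C$ lifts $m$ times the explicit class of Theorem \ref{comp}. If $G$ has a torsion-free subgroup of finite index $l$, then $m$ can be replaced by
\begin{equation}\label{mprime}
m':=l\prod_{p\mid l}p^{\lfloor k/(p-1)\rfloor} .
\end{equation}
By Theorem \ref{sharp} both multipliers are optimal, for all values of the parameters. We do not claim that the lifts $z_C$ are canonical. The extremal examples for $m$ are not effective, and we do not determine the best multiplier in terms of $d$, $e$ and $n$ among effective actions.

For finite $G$ and complex operators, Theorems \ref{loc} and \ref{comp} are $K$-homology versions of the localization theorem of Atiyah and Segal \cite{AS}. For the signature operator such versions are due to Rosenberg and Weinberger \cite{RW} and to Rosenberg \cite{Ro}, who works modulo torsion of order dividing a power of $|G|$. For infinite $G$, L\"uck and Rosenberg \cite{LR} computed the integral class of the Euler operator. An infinite group may have too few finite-dimensional representations for localization, so we use idempotents in $K$-theory instead.

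The bound (\ref{mdef}) needs an estimate for the denominators of these idempotents. We obtain it with the Adams operation argument by which Becerra and Lupercio \cite{BL1}, \cite{BL2} construct bundles with regular fibres on orbifolds. At the prime $2$ we supplement it by the method of Antieau and Williams \cite{AW}. The number $m/d$ already occurs in their topological period--index theorem.

\section{Localization of Dirac operators}

\subsection{Products and transfers}

For a proper locally compact $G$-space $X$ we set $K^0_G(X):=K_0(C_0(X)\rtimes G)$ and $K^G_*(X):=KK_*^G(C_0(X),\C)$, see \cite{Ka}. For a finite proper $G$-CW-pair, $K_G^0(X,A):=K^0_G(X\setminus A)$ agrees with the group defined by equivariant vector bundles \cite{LOb}, \cite{EM}. If $G'\subset G$ is a subgroup and $Y$ is a $G'$-space, then we identify the groups of $Y$ with those of $G\times_{G'}Y$. For cocompact $Y\subset M$ this gives $i_*:K_*^{G'}(Y)\to K_*^G(M)$. A ring used as a subscript denotes the tensor product with that ring.

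In this section $K$ may also stand for real $K$-theory, and $R(H)$ is then the real representation ring. Dirac bundles are $\Z/2\Z$-graded. They may carry an additional parallel, invariant action of a Clifford algebra on $q$ generators, in which case $[D]\in K^G_q(M)$. This covers ungraded operators and the Clifford linear spin Dirac operator.

Let $X$ be proper and cocompact, and let $f:U\to X$ be a $G$-map. Then $K^0_G(U)=\mathcal RKK^G(X;C_0(X),C_0(U))$, see \cite{EM}. The Kasparov product therefore gives an exterior product $\times_X$ and a cap product $K_G^0(U)\otimes K^G_*(U)\to K_*^G(X)$. If $f$ is a local homeomorphism, then the spaces $\ell^2(f^{-1}(x))$ define an element of $\mathcal RKK^G(X;C_0(U),C_0(X))$. It induces the summation over the fibres $f_!:K^0_G(U)\to K^0_G(X)$ and the restriction $K^G_*(X)\to K_*^G(U)$, $y\mapsto y|_U$. The formal properties of the product give
\begin{equation}\label{transfer}
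f_!\alpha\cdot f_!\alpha'=(f\times_Xf)_!(\alpha\times_X\alpha'),\qquad f_!\alpha\cap y=\alpha\cap y|_U .
\end{equation}

\subsection{Idempotents}

Let $\Theta\subset\C$ be a subring and $(X,A)$ a finite proper $G$-CW-pair. We write $X_j$ for the union of $A$ and the $j$-skeleton. The {\em character} of $\alpha\in K^0_G(X,A)_\Theta$ is the function $(x,h)\mapsto\mathrm{tr}(h|\alpha_x)$, $h\in G_x$. Let $\bar\alpha$ be the image of $\alpha$ in $K^0_G(X)_\Theta$. For two relative classes we have $\alpha\alpha'=\bar\alpha\alpha'=\alpha\bar\alpha'$.

\begin{lem}\label{idem}
\begin{enumerate}
\item A class with character zero is nilpotent. In particular, an idempotent is determined by its character. This holds for all proper cocompact pairs.
\item Let $\xi:G\to\{0,1\}$ be a class function such that $\xi|_{G_x}$ belongs to $R(G_x)_\Theta$ for $x\in X$ and vanishes for $x\in A$. Then there is an idempotent in $K^0_G(X,A)_\Theta$ with character $\xi$.
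\item Let $\epsilon,\alpha\in K^0_G(X)_\Theta$ with $\epsilon^2=\epsilon$. If $\epsilon_x\alpha_x$ is a unit of $\epsilon_xR(G_x)_\Theta$ for every $x$, then $\epsilon\alpha$ is a unit of $\epsilon K_G^0(X)_\Theta$.
\end{enumerate}
\end{lem}
\proof
1. The class $\bar\alpha$ vanishes on every orbit, and hence near every orbit. If $j$ such neighbourhoods cover $X$, then $\alpha^{j+1}=\bar\alpha^j\alpha=0$. For idempotents $\epsilon,\epsilon'$ with the same character, apply this to $\epsilon-\epsilon\epsilon'$ and $\epsilon'-\epsilon\epsilon'$.

2. The idempotent exists on $X_0$. Suppose that it exists on $X_j$. Its restriction to an attaching sphere $G/H\times S^j$ is pulled back from $G/H$. This is clear for $j=0$, and for $j>0$ it holds because the reduced $K$-group is an ideal of square zero. So the class extends to a class $\alpha$ on $(X_{j+1},A)$, which again has character $\xi$. By 1., $\alpha^2-\alpha$ is nilpotent. Finitely many substitutions $\alpha\mapsto3\alpha^2-2\alpha^3$ produce an idempotent.

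3. Multiplication by $\alpha$ is bijective on the $\epsilon$-part of the relative $K$-theory of each cell. Now use the five lemma. \hB

\subsection{A partition of unity}\label{part}

Fix a set $\Pi$ of primes and put $\Lambda:=\Z[1/p:p\in\Pi]$. Let $\Lambda'\subset\C$ be obtained by adjoining all roots of unity whose order is invertible in $\Lambda$. It is a free $\Lambda$-module, so extension of scalars to $\Lambda'$ loses no information. A $\Pi$-element or $\Pi$-group is one whose order is finite and invertible in $\Lambda$. For $h\in G$ of finite order let $h_\Pi$ be its $\Pi$-part, which is a power of $h$.

We treat two cases at the same time.
\begin{itemize}
\item[(a)] The index $s$ runs over the cyclic $\Pi$-subgroups of $G$, and $\Theta=\Lambda$.
\item[(b)] The index $s$ runs over the $\Pi$-elements of $G$, $\Theta=\Lambda'$, and $K$-theory is complex.
\end{itemize}
Let $G_s$ be the stabilizer of $s$ under conjugation. It acts cocompactly on $M^s$, and $M^s$ is non-empty for only finitely many conjugacy classes $(s)$. Let $\xi_s:G_s\to\{0,1\}$ be the characteristic function of the set of elements $h$ of finite order with $\langle h_\Pi\rangle=s$ in case (a), and with $h_\Pi=s$ in case (b).

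For finite $H\subset G_s$ we have $\xi_s|_H\in R(H)_\Theta$. Indeed, by Brauer's characterization of characters \cite[11.1]{Se} it suffices to check this for nilpotent $H$. Then $\xi_s|_H$ is pulled back from the Hall $\Pi$-subgroup, and there its scalar products with the irreducible characters lie in $\Theta$. In the real case we use in addition that $\xi_s=\xi_s\bar\xi_s$, and that $v\bar v$ is a virtual real representation for every virtual complex representation $v$.

Let $B_s$ be the closed tubular neighbourhood of $M^s$ of a small radius independent of $s$, and let $U_s:=B_s\setminus\partial B_s$. An element $h$ with $\xi_s(h)=1$ has no fixed point outside $M^s$. Hence Lemma \ref{idem} gives a unique idempotent
$$\epsilon_s\in K^0_{G_s}(B_s,\partial B_s)_\Theta$$
with character $\xi_s$. We identify the $K$-groups of $B_s$ and $M^s$. For $y\in K^G_*(M)_\Theta$ we put
$$y_s:=\epsilon_s\cap y|_{U_s}\in K_*^{G_s}(M^s)_\Theta .$$
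Note that $\bar\epsilon_s\cap y_s=y_s$, and that $i_*y_s$ depends only on $(s)$.

\begin{prop}\label{unity}
We have $y=\sum_{(s)}i_*y_s$.
\end{prop}
\proof
The $G$-space $U:=\bigsqcup_sU_s$ maps to $M$ by a local homeomorphism $f$, and the $\epsilon_s$ form an idempotent $\epsilon\in K^0_G(U)_\Theta$. By (\ref{transfer}) it suffices to show that $f_!\epsilon=1$.

The space $U\times_MU=\bigsqcup_{s,s'}U_s\cap U_{s'}$ is open in the cocompact space $\bigsqcup_{s,s'}B_s\cap B_{s'}$. On the part $s=s'$ the idempotent $\epsilon\times_M\epsilon$ equals $\epsilon$. On the part $s\ne s'$ it has character zero, so it vanishes. Thus $f_!\epsilon$ is idempotent by (\ref{transfer}). Its character at $(x,h)$ is the sum of $\xi_s(h)$ over all $s$ with $h\in G_s$ and $x\in U_s$. Exactly one $s$ contributes, namely the one given by $h_\Pi$. So the character is $1$, and $f_!\epsilon=1$. \hB

\subsection{The localization theorem}

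The submanifold $M^s$ is totally geodesic. If we keep only the Clifford multiplication by $TM^s$, then $F|_{M^s}$ is a $G_s$-equivariant Dirac bundle. Let $D^s$ be its Dirac operator, and let $\nu$ be the normal bundle of $M^s$. The graded bundle $\bigwedge\nu$, with the endomorphism $\mathrm{ext}(v)+\mathrm{int}(v)$ at the point $v\in\nu$, defines a class $\beta\in K^0_{G_s}(B_s,\partial B_s)$. We have $\bar\beta=\lambda_{-1}(\nu):=\sum(-1)^j[\bigwedge^j\nu]$. In the complex case these bundles are complexified.

\begin{lem}\label{witten}
We have $\beta\cap[D]|_{U_s}=[D^s]$ in $K_*^{G_s}(M^s)$.
\end{lem}
\proof
The class $[D]|_{U_s}$ is invariant under deformations of the metric and of the Dirac bundle. So we can assume that $U_s$ is the total space of $\nu$, with the metric given by the normal connection, and that $F$ is pulled back from $M^s$. The cap product is then represented on $L^2(\nu,F\hat\otimes\bigwedge\nu)$ by
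$$D_h+\sum_j(\gamma_j\partial_j+v_j\hat\gamma_j) .$$
Here $D_h$ is the horizontal Dirac operator, the $v_j$ are orthonormal fibre coordinates, the $\gamma_j$ are the corresponding Clifford multiplications on $F$, and $\hat\gamma_j=\mathrm{ext}_j+\mathrm{int}_j$.

The operators $\gamma'_j=\mathrm{ext}_j-\mathrm{int}_j$ satisfy the same relations as the $\gamma_j$. They anticommute with all $\gamma_i$ and $\hat\gamma_i$, and with the horizontal Clifford multiplication. Replacing $\gamma_j$ by $\cos\theta\,\gamma_j+\sin\theta\,\gamma_j'$ therefore gives a homotopy of equivariant Kasparov modules.

At $\theta=\pi/2$ the sum over $j$ is the fibrewise Bott--Dirac operator $D_v$ on differential forms. It is invariant under the orthogonal group, so it anticommutes with $D_h$. Its kernel on a fibre is spanned by the invariant $0$-form $\exp(-|v|^2/2)$. On $\ker D_v$ we thus obtain $D^s$. On the complement, the sign of $D_v$ is an odd invariant involution which commutes with $C_0(M^s)$ and has positive anticommutator with $D_h+D_v$. So the complement represents zero. (This last step is the argument for vector bundle modification in \cite{BHS}.) \hB

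\begin{theorem}\label{loc}
The class $\bar\epsilon_s\lambda_{-1}(\nu)$ has an inverse $w_s$ in the ring $\bar\epsilon_sK^0_{G_s}(M^s)_\Theta$. In both cases {\rm (a)} and {\rm (b)} we have
$$[D]=\sum_{(s)}i_*(w_s\cap[D^s])\quad\mbox{in }K^G_*(M)_\Theta .$$
\end{theorem}
\proof
Let $H\subset G_s$ be the stabilizer of $x\in M^s$. By evaluation of characters, $\xi_sR(H)_\Theta$ embeds into a finite product of copies of $\Theta[\exp(2\pi\mathrm i/|H|)]$. This extension is integral, so it detects units. The value of $\lambda_{-1}(\nu)$ at $h$ is the product of the numbers $1-\mu$ over the eigenvalues $\mu$ of $h$ on $\nu_x$. Suppose that $\xi_s(h)=1$, and write $h_\Pi=h^j$. Then $\mu^j\ne1$. Now $1-\mu$ divides $1-\mu^j$, which divides the order of $\mu^j$, and this order is a unit. So $w_s$ exists by Lemma \ref{idem}.

We have $\beta w_s=\beta\bar\epsilon_sw_s=\epsilon_s\bar\beta w_s=\epsilon_s\bar\epsilon_s=\epsilon_s$. Lemma \ref{witten} gives $[D]_s=w_s\cap[D^s]$, and we conclude by Proposition \ref{unity}. \hB

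For example, take $\Lambda=\Z_{(2)}$ and a real operator with $q\equiv1,2$ mod $8$. Then the theorem expresses the mod $2$ index on the orbifold as a sum over the cyclic subgroups of odd order. If all stabilizers are $p$-groups and $\Lambda=\Z_{(p)}$, then only the trivial subgroup occurs and the formula is empty. The results of Section \ref{integral} apply to this case too.

\section{Chern characters}

From now on $K$-theory is complex. We write $Y_{hZ}:=EZ\times_ZY$. The homology of an infinite complex is the colimit over its finite subcomplexes. The projection $EZ\times Y\to Y$ induces $\pr_*:K_*(Y_{hZ})\to K_*^Z(Y)$.

\subsection{L\"uck's decomposition}

A finite cyclic group $C$ is central in $Z_C$ and acts trivially on $M^C$. Hence $Z_C$-equivariant bundles and Kasparov modules over $M^C$ split into isotypic parts. For $\chi\in\hat C$ let $P_\chi$ be the resulting projection on $K^0_{Z_C}(M^C)$ and on $K_*^{Z_C}(M^C)$. If the coefficients contain the $|C|$-th roots of unity, then
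$$t_g:=\sum_{\chi\in\hat C}\chi(g)P_\chi,\qquad g\in C,$$
defines an action of $C$ which respects cup and cap products. The character of $t_g\alpha$ at $h$ is the character of $\alpha$ at $gh$.

L\"uck's map, recalled in \cite[3.4]{Bu}, multiplies a class $z\in K^{Z_C}_*(EZ_C\times M^C)$ by a representation $\chi$ of $C$, induces along $Z_C\times C\to G$, and projects to $M$. Induction along $Z_C\times C\to Z_C$ takes the invariants of the antidiagonal copy of $C$. So the map is $\Phi_C(z\otimes\chi)=i_*P_\chi\pr_*z$. We restrict it to $J(C)$. If the coefficients also contain $1/|C|$, then
\begin{equation}\label{phi}
\Phi_C(z\otimes v)=\frac1{|C|}\sum_{g\in\gen(C)}v(g)\,i_*t_g^{-1}\pr_*z,\qquad v\in J(C).
\end{equation}

\begin{theorem}[L\"uck {\cite[Theorem 0.7]{Lu}}]\label{lueck}
If the orders of all finite subgroups of $G$ are invertible in $\Lambda$, then the maps $\Phi_C$ induce an isomorphism
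$$\bigoplus_{(C)}K_*(Z_C\backslash M^C)_\Lambda\otimes_{\Lambda W_C}J(C)_\Lambda\to K^G_*(M)_\Lambda .$$
\end{theorem}
Here and below we use that $K_*(Y_{hZ})_\Lambda\cong K_*(Z\backslash Y)_\Lambda$ if the orders of the stabilizers are invertible.

\subsection{The Borel construction}

Let $Y$ be a finite proper $Z$-CW-complex. Let $\epsilon_1\in K^0_Z(Y)_\Lambda$ be the idempotent whose character is the characteristic function of $\{h:h_\Pi=1\}$. Its pull-back to a finite free complex is $1$. So we have a map
\begin{equation}\label{pr}
\pr_*:K_*(Y_{hZ})_\Lambda\to\epsilon_1\cap K^Z_*(Y)_\Lambda .
\end{equation}
The following lemma is a form of a known fact about finite groups, compare \cite{Gr}.

\begin{lem}\label{borel}
\begin{enumerate}
\item If the orders of the stabilizers are invertible in $\Lambda$, then {\rm(\ref{pr})} is bijective.
\item If $\Lambda=\Z_{(p)}$, then the cokernel of {\rm(\ref{pr})} is torsion-free.
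\end{enumerate}
\end{lem}
\proof
1. It suffices to consider an orbit $Z/H$. Both sides vanish in odd degree. In even degree both are free of rank one, and the class of a point maps to the generator given by the regular representation.

2. The cokernel embeds into the $\epsilon_1$-part of the relative group of $EZ\times Y\to Y$. We show that $p$ acts invertibly on this part. By induction over the cells it suffices to consider $\epsilon_1\tilde K^H_*(\tilde EH)_{(p)}$, where $H$ is finite and $\tilde EH$ is the unreduced suspension of $EH$. Let $Q\subset H$ be a Sylow $p$-subgroup. The values of $\Ind_Q^H1$ on $p$-elements are integers prime to $p$, so it is a unit of $\epsilon_1R(H)_{(p)}$. Our group is therefore a retract of $\tilde K_*^Q(\tilde EQ)_{(p)}$.

We now use induction on $|Q|$. For $Q=1$ the group is zero. Otherwise let $V$ be the reduced regular representation, and smash $\tilde EQ$ with the cofibre sequence $S(\infty V)_+\to S^0\to S^{\infty V}$. The cells of $S(\infty V)$ have proper stabilizers, so $p$ is invertible on the homology of the first term. By Bott periodicity $\lambda_{-1}(V)$ is invertible on the homology of the third term. Every $v\in R(Q)$ satisfies $v^{|Q|}\equiv\psi^{|Q|}v=\dim v$ mod $p$. Hence $p$ divides a power of $\lambda_{-1}(V)$, and it is invertible there too. \hB

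\subsection{The contribution of a cyclic subgroup}

Let $g$ be a $\Pi$-element and $C=\langle g\rangle$. A comparison of characters shows that
\begin{equation}\label{shift}
t_g\bar\epsilon_g=\epsilon_1\quad\mbox{in }K^0_{Z_C}(M^C)_{\Lambda'} .
\end{equation}
Let $\delta_g\in J(C)_{\Lambda'}$ be the characteristic function of $\{g\}$.

Assume now that $d$ is invertible in $\Lambda$. Let $D^C_\chi$ be the Dirac operator of the $\chi$-isotypic part of $F|_{M^C}$. By Lemma \ref{borel} there is a unique class
$$\{D^C_\chi\}\in K_*(Z_C\backslash M^C)_\Lambda\quad\mbox{with}\quad\pr_*\{D^C_\chi\}=\epsilon_1\cap[D^C_\chi].$$
If $Z_C$ is finite of invertible order, then $\{D_\chi^C\}$ is $|Z_C|^{-1}$ times the image of the non-equivariant class of $D^C_\chi$. Considered on the Borel construction, $t_g\lambda_{-1}(\nu)$ has the invertible rank $\det(1-g|\nu)$. Its action on $K$-homology is therefore inverted by a geometric series. We define
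\begin{equation}\label{ug}
u_g:=\big(t_g\lambda_{-1}(\nu)\big)^{-1}\cap\sum_{\chi\in\hat C}\chi(g)\{D^C_\chi\}\ \in K_*(Z_C\backslash M^C)_{\Lambda'} .
\end{equation}

\begin{theorem}\label{comp}
If $d$ is invertible in $\Lambda$, then $[D]=\sum_{(C)}\Phi_C([D](C))$ in $K_*^G(M)_{\Lambda'}$, where
$$[D](C):=|C|\sum_{g\in W_C\backslash\gen(C)}u_g\otimes\delta_g .$$
In particular, these classes represent the components of $[D]$ in Theorem \ref{lueck}.
\end{theorem}
\proof
By (\ref{shift}), $t_gw_g$ is the inverse of $\epsilon_1t_g\lambda_{-1}(\nu)$. The map $\pr_*$ is linear over $K_{Z_C}^0(M^C)$, so $\pr_*u_g=t_g(w_g\cap[D^C])$. From (\ref{phi}) we get
$$\Phi_C(u_g\otimes|C|\delta_g)=i_*(w_g\cap[D^C]).$$
The conjugacy classes of elements of finite order correspond to the pairs consisting of a class $(C)$ and a $W_C$-orbit in $\gen(C)$. The assertion now follows from Theorem \ref{loc} in case (b). \hB

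The components are unique. So the ordinary Chern character maps our classes to those of \cite[Theorem 4.3]{Bu}, and (\ref{ug}) is the $K$-theoretic refinement of the index form $\hat U(g)$ used there. The refinement is strict. Let $\Z/3$ rotate the first factor of $S^2\times Y$, where $Y$ is an Enriques surface, and let $D$ be the Dolbeault operator. Twisting by the flat canonical bundle $\omega_Y$ does not change the index forms. For $g\ne1$ it changes $u_g$, at each pole, by a unit multiple of the non-zero $2$-primary torsion class $(\omega_Y-1)\cap[Y]$.

\section{Integral decomposition of $K$-homology classes}\label{integral}

\subsection{Denominators of flat classes}

Let $(X,A)$ be a finite proper $G$-CW-pair. The Chern character of L\"uck and Oliver \cite[Section 5]{LOa} is a ring isomorphism
$$K^0_G(X,A)_\C\cong\prod_{(h)}H^{ev}\big(Z_{\langle h\rangle}\backslash(X^h,A^h);\C\big).$$
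We call a class {\em flat} if its image lies in degree zero. A flat class is a linear combination of idempotents and is determined by its character. Pull-back preserves flatness. So does induction from a subgroup of finite index, which acts on cohomology by transfers. If a class function $\xi$ vanishes on the stabilizers of the points of $A$, then we let $\tilde\xi$ be the flat class with character $\xi$. A class is {\em integral} if it comes from $K^0_G(X,A)$.

\begin{prop}\label{flat}
Assume that $\dim X\le2k+1$, that the exponents of the stabilizers divide $e$, and that $\xi|_{G_x}\in R(G_x)$ for all $x\in X$. Then $b\,\tilde\xi$ is integral, where $b:=e^k\prod_{p\mid e}p^{v_p(k!)}$.
\end{prop}
\proof
It suffices to prove this after localization at each prime $p$.

We first use Adams operations, as in \cite{BL1}, \cite{BL2}. Let $j\equiv1$ mod $e$. Then $\psi^j$ preserves characters. It therefore fixes all idempotents, and hence $\tilde\xi$. We claim that $b_i\tilde\xi$ is integral on $(X_{2i+1},A)$, where $b_i:=(j-1)(j^2-1)\cdots(j^i-1)$.

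On $X_0$ the class $\tilde\xi$ is integral. Suppose that $\alpha\in K^0_G(X_{2i},A)$ lifts $b_i\tilde\xi$. Its coboundary lies in the free abelian group $K^1_G(X_{2i+1},X_{2i})$ and vanishes over $\C$. So $\alpha$ extends to $X_{2i+1}$. The extension lifts $b_i\tilde\xi$, since $K^0_G(X_{2i+1},X_{2i})=0$. Because $K^1_G(X_{2i+2},X_{2i+1})=0$, it extends further to a class $\alpha'$ on $X_{2i+2}$. The difference $\alpha'-b_i\tilde\xi$ comes from $K^0_G(X_{2i+2},X_{2i+1})_\C$, where $\psi^j$ acts as $j^{i+1}$. Hence $(j^{i+1}-\psi^j)\alpha'$ lifts $b_{i+1}\tilde\xi$. This proves the claim.

If $p\nmid e$, then we choose $j$ divisible by $p$, so that $b_k$ is prime to $p$. If $p\mid e$, then we take $j=1+e$. We have $v_p(j^i-1)=v_p(e)+v_p(i)$, and hence $v_p(b_k)=v_p(b)$, unless $p=2$ and $e\equiv2$ mod $4$.

In this remaining case we work with spectra, and all diagrams are understood to be homotopy coherent. Let $\cB$ be a groupoid equivalent to a finite group $H$. Form the connective $K$-theory spectrum of its unitary representations, localize it at $2$, and kill the homotopy groups above degree $2k$. This defines a contravariant functor $\bk$, whose non-zero homotopy groups are $\pi_{2i}\bk(\cB)=R(H)_{(2)}$ for $0\le i\le k$. Such a functor gives a cohomology theory $\bk_G^*$ for proper pairs \cite{DL}, which is also natural in the group. Before localization and truncation, these spectra deloop the fixed point sets of the classifying space for $K^0_G$ of \cite[Section 1]{LOa}. Since $\dim X\le2k+1$, we get
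$$K^0_G(X,A)_{(2)}=\bk_G^0(X,A).$$

We next pass to abelian stabilizers. The $2$-subgroups of a stabilizer $H$ have exponent at most $2$, so its $2$-elementary subgroups are abelian. By Brauer's theorem \cite[10.2]{Se}, $R(H)_{(2)}$ is spanned by representations induced from abelian subgroups. Let $E$ be the classifying $G$-space for the family of finite abelian subgroups. By Dress induction \cite[Section 1]{Dr}, the Bredon cohomology $H^*_H(E;R_{(2)})$ equals $R(H)_{(2)}$, concentrated in degree zero. Induction over the cells of $X$ and over the finite Postnikov tower of $\bk$ now gives
$$\bk^0_G(X,A)\cong\bk^0_G(X\times E,A\times E).$$

Let $\Pic(\cB)$ be the classifying space of the groupoid of functors from $\cB$ to the group $\mu_e$ of $e$-th roots of unity. The group $T:=\Pic(*)=B\mu_e$ acts on $\Pic(\cB)$ and on $\bk(*)$ by tensor product. We get a natural map from the homotopy orbits,
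\begin{equation}\label{pic}
\Pic(\cB)_+\wedge_T\bk(*)\to\bk(\cB).
\end{equation}
If $H$ is abelian of exponent dividing $e$, then $\Pic(\cB)\simeq\hat H\times T$, and (\ref{pic}) is an equivalence.

We construct a $T$-equivariant map $H\Z_{(2)}\to\bk(*)$ by lifting along the Postnikov tower. The successive obstructions lie in
$$H^{2i+1}\big(H\Z_{(2)}\wedge K(\Z/e,2)_+;\Z_{(2)}\big),\qquad1\le i\le k .$$
We use two consequences of Cartan's calculations \cite{Ca}. The spectrum $H\Z_{(2)}\wedge H\Z_{(2)}$ is a sum of $H\Z_{(2)}$ and shifted copies of $H\mathbb F_2$. The group $H^{2i+1}(K(\Z/e,2);\Z)$ is annihilated by $ei$, see \cite{AW}. So the $i$-th obstruction group is annihilated by $2i$. As $v_2(2^kk!)=v_2(b)$, there is a $T$-map of degree $b$ on $\pi_0$.

By (\ref{pic}) this map induces a transformation $\sigma:H^0_G(-;R_{(2)})\to\bk^0_G(-)$ on pairs with abelian stabilizers of exponent dividing $e$. It is natural in the pair and in the group. The function $\xi$ defines a Bredon class of degree zero on $(X\times E,A\times E)$. Let $\alpha\in K_G^0(X,A)_{(2)}$ correspond to $\sigma(\xi)$. Its character is $b\xi$.

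It remains to see that $\alpha$ is flat. Let $C=\langle h\rangle$ be finite. The $h$-component of the Chern character is computed from the pull-back of $\alpha$ to the $(Z_C\times C)$-pair $EZ_C\times(X^C,A^C)$, on which the factor $C$ acts trivially. Since only degrees $\le2k$ occur, it depends only on the pull-back in $\bk^0$. If $A^C\ne\emptyset$, then the pull-back of $\xi$ is zero. Otherwise it comes from a point with trivial $C$-action. By the naturality of $\sigma$ the same is true for $\alpha$. So there are no components of positive degree. \hB

For a cyclic group $C$ of order $c$, let $\cO$ be the ring of functions on $C$ spanned by the products $\chi\cdot1_{\gen(C)}$, $\chi\in\hat C$. Evaluation at a generator identifies $\cO$ with $\Z[\exp(2\pi\mathrm i/c)]$, and the trace with the sum over $\gen(C)$. By the orthogonality relations, the dual lattice of $\cO$ for the trace form is $c^{-1}J(C)$.

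For each prime $p\mid c$ choose $\chi_p\in\hat C$ of order $p$, and let $r$ be the product of these primes. In $\cO$ the element $p$ is a unit multiple of $(1-\chi_p)^{p-1}$. The virtual character $\prod_p(1-\chi_p)$ vanishes outside $\gen(C)$. Thus
\begin{equation}\label{ideals}
r\cO\subset\prod_{p\mid c}(1-\chi_p)\,\cO\subset J(C).
\end{equation}
If $C$ is central in a group $Z$, then we extend functions on $C$ by zero to class functions on $Z$.

\begin{prop}\label{virt}
Let $C\subset G$ be finite cyclic and $\xi\in\frac rc\cO$. Let $(X,A)$ be the $Z_C$-pair $(B_C,\partial B_C)$ given by the tubular neighbourhood of $M^C$. Then $m\,\tilde\xi$ is integral. If $G$ has a torsion-free subgroup of index $l$, then $m'\tilde\xi$ is integral.
\end{prop}
\proof
We have $c\xi\in J(C)$ by (\ref{ideals}). The restriction of $d\xi$ to a stabilizer $H\subset Z_C$ equals $\frac d{|H|}\Ind_C^H(c\xi)$ if $C\subset H$, and it is zero otherwise. The first assertion thus follows from Proposition \ref{flat}.

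Now let $G_0\subset G$ be torsion-free of index $l$. Then $c\mid l$. Put $\tau:=m'/l$ and $V:=\bigoplus_{p\mid c}\chi_p^{\oplus k}$. We have $(p-1)(1+\lfloor k/(p-1)\rfloor)\ge k+1$. So $\tau c\xi\in\tau r\cO$ is divisible by $\prod_p(1-\chi_p)^{k+1}$. By (\ref{ideals}),
$$\tau c\xi=\lambda_{-1}(V)\,v\quad\mbox{for some }v\in J(C).$$
Consider the product of $v$ and the Bott class in $K^0_C(B(V),S(V))$, where $B(V)$ is the unit ball. It has character $\tau c\xi$. It is flat, since $V^g=0$ for generators $g$ and $v$ vanishes elsewhere.

Let $Z'\subset Z_C$ be the stabilizer of a point of $G/G_0$. Then $Z'C=Z'\times C$, and all its finite subgroups lie in $C$. We claim that $\tau c\tilde\xi$ is integral after restriction to $Z'\times C$. As in the first part of the previous proof, it suffices to show this on $(X_{2k},A)$. By excision we may discard the cells of $A$ of dimension at least $2k$. The stabilizers $H$ of the $C$-complex $Z'\backslash A$ are proper subgroups, and for these $S(V)^H$ is $(2k-2)$-connected. So there is a $C$-map from the remaining pair, divided by $Z'$, to $(B(V),S(V))$. Pulling back the class above proves the claim.

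By induction from $Z'\times C$ to $Z_C$ we see that $[Z_C:Z']\,\tau\tilde\xi$ is integral. The indices $[Z_C:Z']$, summed over the $Z_C$-orbits in $G/G_0$, add up to $l$. \hB

\subsection{Decomposition}

Let $\Phi:=\sum_{(C)}\Phi_C$, considered over $\Z$. The numbers $m$ and $m'$ were defined in (\ref{mdef}) and (\ref{mprime}).

\begin{theorem}\label{main}
The image of $\Phi$ contains the torsion subgroup of $K^G_*(M)$, and the cokernel of $\Phi$ is annihilated by $m$. In particular, there are classes $z_C\in K_*(M^C_{hZ_C})\otimes J(C)$ with
$$m[D]=\sum_{(C)}\Phi_C(z_C)\quad\mbox{in }K_*^G(M).$$
In the decomposition of Theorem \ref{lueck}, $z_C$ maps to $m$ times the class $[D](C)$ of Theorem \ref{comp}. If $G$ has a torsion-free subgroup of index $l$, then the same holds with $m'$ in place of $m$.
\end{theorem}
\proof
The identification of the image of $z_C$ follows from the uniqueness of the components. The other assertions can be checked after localization at each prime $p$.

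Let $y\in K_*^G(M)_{(p)}$ be a torsion class. We use case (b) of Subsection \ref{part} with $\Lambda=\Z_{(p)}$. Each $t_gy_g$ is torsion, and it is fixed by $\epsilon_1$ because of (\ref{shift}). By Lemma \ref{borel} it has the form $\pr_*z_g$ over $\Lambda'$. Proposition \ref{unity} and (\ref{phi}) give
$$y=\sum_{(g)}\Phi_{\langle g\rangle}\big(z_g\otimes\mathrm{ord}(g)\,\delta_g\big).$$
Since $\Lambda'$ is free over $\Z_{(p)}$, the class $y$ lies in the image of $\Phi$ over $\Z_{(p)}$.

Now let $y\in K^G_*(M)$ be arbitrary. It remains to show that $my$ lies in the image over $\Z_{(p)}$ modulo torsion. This time we form the classes $y_g$ and $\epsilon_1$ for $\Lambda=\Q$, and we extend scalars to $\C$. Fix a cyclic subgroup $C$ of order $c$. Sums over $g$ and $g'$ will run over $\gen(C)$.

We need a function $a\in\frac rc\cO$ such that
\begin{equation}\label{weight}
\sum_{w\in W_C}a(wg)=1\quad\mbox{for all }g\in\gen(C).
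\end{equation}
The character $\prod_{p'\mid c}\chi_{p'}$ has order $r$, and its sum over $\gen(C)$ is $\pm c/r$. So some $a_0\in\frac rc\cO$ has sum $1$. The group $\mathrm{Aut}(C)\supset W_C$ acts simply transitively on $\gen(C)$. We let $a$ be the sum of the translates of $a_0$ by representatives of $\mathrm{Aut}(C)/W_C$.

Choose a $\Z$-basis $(\omega_j)$ of $\cO$, and let $(\omega_j^*)$ be the dual basis of $c^{-1}J(C)$. Then $\sum_j\omega_j^*(g')\omega_j(g)$ equals $1$ for $g=g'$ and $0$ otherwise. Put
$$\eta_j:=\sum_ga(g)\omega_j(g)\,t_gy_g=\sum_{\chi\in\hat C}P_\chi\big(\widetilde{a\omega_j\chi}\cap y|_{U_C}\big).$$
The functions $a\omega_j\chi$ belong to $\frac rc\cO$. By Proposition \ref{virt}, $m\eta_j$ is the image of a class $\eta'_j\in K_*^{Z_C}(M^C)_{(p)}$.

We have $\epsilon_1\cap\eta_j=\eta_j$ by (\ref{shift}). Let $\epsilon_1^{(p)}$ be the corresponding idempotent for the ring $\Z_{(p)}$. Since $\epsilon_1^{(p)}\epsilon_1=\epsilon_1$, we may replace $\eta'_j$ by $\epsilon^{(p)}_1\cap\eta'_j$. By the first part of Lemma \ref{borel}, a non-zero multiple of $\eta_j'$ lies in the image of $\pr_*$. By the second part, $\eta'_j=\pr_*z_j$ for some $z_j\in K_*(M^C_{hZ_C})_{(p)}$. Using (\ref{phi}) and (\ref{weight}) we find, over $\C$,
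\begin{eqnarray*}
\Phi_C\Big(\sum_jz_j\otimes c\,\omega_j^*\Big)&=&m\sum_{j,g,g'}\omega_j^*(g')\,\omega_j(g)\,a(g)\,i_*t_{g'}^{-1}t_gy_g\\
&=&m\sum_ga(g)\,i_*y_g\ =\ m\sum_{g\in W_C\backslash\gen(C)}i_*y_g .
\end{eqnarray*}
By Proposition \ref{unity} the sum of these classes over $(C)$ is $my$. This proves the assertion for $m$. The number $m$ entered only through Proposition \ref{virt}, so the proof applies to $m'$ as well. \hB

\subsection{Sharpness}

The numbers $d$ and $e$ always have the same prime divisors, and $e\mid d$.

\begin{theorem}\label{sharp}
Let $n\ge0$.
\begin{enumerate}
\item Let $e\mid d$ be positive integers with the same prime divisors. There are $G$, $M$ and $D$ with these invariants such that, for $N\in\Z$, the class $N[D]$ lies in the image of $\Phi$ only if $m\mid N$.
\item Let $l\ge1$ and $G=\Z/l$. There are $M$ and $D$ such that $N[D]$ lies in the image of $\Phi$ only if $m'\mid N$.
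\end{enumerate}
\end{theorem}
\proof
It suffices to consider $n=2k$. For odd $n$ we take the product with $S^1$, and use that the slant product with a generator of $K^1(S^1)$ commutes with $\Phi$.

1. By Kan and Thurston \cite{KT} there are a group $\Gamma$ and a homology equivalence $B\Gamma\to\C P^k$. It induces an isomorphism in $Spin^c$-bordism. So there is a closed $Spin^c$-manifold $Y$ with a map to $B\Gamma$ such that $Y\to\C P^k$ is bordant to the identity. Since $Y$ is compact, we can replace $\Gamma$ by a countable subgroup. Let $M\to Y$ be the associated $\Gamma$-covering and $D$ its $Spin^c$-Dirac operator.

The pull-back of the hyperplane bundle to $E\Gamma$ has an $e$-th root $L$. The lifts to $L$ of the elements of $\Gamma$ form a central extension of $\Gamma$ by $\mu_e$. Let $G$ be the product of this extension with an abelian group of order $d/e$ and exponent dividing $e$. It acts on $M$ and on the spinor bundle through $\Gamma$. All stabilizers are equal to one central subgroup $H$ of order $d$ and exponent $e$. We consider $L$ as a $G$-equivariant line bundle on $M$.

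Let $\ind:K_0^G(M)\to\Z$ be the index map of \cite{Bu}. By \cite[Theorem 2.2]{Bu} its value on a Dirac operator is the index on invariant sections. For $g\in H$ we have $\ind\circ t_g=\ind$, because non-trivial isotypic parts do not contribute. We take $\Lambda=\Q$ and put
$$\varphi(j):=\ind(L^j\epsilon_1\cap[D]).$$
This is a polynomial in $j$, since $(L-1)\epsilon_1$ is nilpotent. If $e\mid j$, then $t_g$ fixes $L^j\cap[D]$. So $\ind(L^j\epsilon_g\cap[D])=\varphi(j)$ for all $g\in H$ by (\ref{shift}). Summing over $H$ and using bordism invariance we get
$$d\,\varphi(j)=\ind(L^j\cap[D])=\binom{j/e+k}{k}.$$
The outer terms are polynomials in $j$, so they agree for all $j$. In particular,
$$\varphi(1)=\frac{(1+e)(1+2e)\cdots(1+ke)}{d\,e^k\,k!}.$$
The numerator is prime to $e$, so the reduced denominator is divisible by $m$.

Suppose that $N[D]=\sum\Phi_C(z_C)$. By (\ref{phi}) and (\ref{shift}), $\epsilon_1$ annihilates the terms with $C\ne1$ and fixes the term with $C=1$. Hence $N\varphi(1)=\ind(L\cap\Phi_1(z_1))$ is an integer, and $m\mid N$.

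2. Let $G=\mu_l$ act on $\C^k\subset M:=\C P^k$ by scalars, and let $D$ be the Dolbeault operator. Let $C\subset G$ have prime order $p$. The origin is a component of $M^C$, and $W_C=1$. By Theorem \ref{comp}, the part of $[D](C)$ at the origin is the function
$$\gen(C)\ni g\mapsto\frac pl\,(1-g^{-1})^{-k}.$$
If $N[D]$ lies in the image of $\Phi$, then by Theorem \ref{lueck} the product of $N$ and this function belongs to $J(C)=(1-\chi_p)\cO$. Comparing valuations we get
$$(p-1)\big(v_p(N)+1-v_p(l)\big)\ge k+1 .$$
This means that $v_p(N)\ge v_p(l)+\lfloor k/(p-1)\rfloor$. Since it holds for every $p\mid l$, we have $m'\mid N$. \hB

\end{document}
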